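\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sp}{\mathrm{EntSp}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KL}[2]{D\left(#1\,\middle\|\,#2\right)}

\begin{document}

\title{Furstenberg entropy spectra need not be closed}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a simple random walk on a finitely generated group whose Furstenberg entropy spectrum is not closed: the positive entropies of ergodic stationary actions have a positive infimum, which is not attained. For walks of finite entropy on countable groups, the bottom of the spectrum can be any countable subset of a short interval. The constraints on entropy come from property (T) and character rigidity of $SL(d,\Z)$. The realisations use groups of $SL(d,\Z)$-valued functions.
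\end{abstract}

\section{Introduction}

Let $G$ be a countable group and $\mu$ a probability measure on $G$ which is non-degenerate, meaning that its support generates $G$ as a semigroup. A stationary system is a standard probability space $(X,\nu)$ with a measurable $G$-action such that $\mu*\nu=\nu$. Its failure to be measure preserving is quantified by the entropy of Furstenberg \cite{Fur},
\[
h_\mu(X,\nu)=\sum_{g\in G}\mu(g)\,\KL{g\nu}{\nu},
\]
where $D$ is the Kullback--Leibler divergence.

The problem of finding the values taken by this invariant goes back to Nevo and Zimmer \cite{NZ}. Nevo \cite{Nevo} proved that property (T) keeps the positive values away from $0$. Bowen \cite{Bowen} showed that for simple random walk on a free group the values fill an interval; see \cite{HT,HY,BO} for later work in that direction. Brieussel and Zheng \cite{BZ} solved the problem for $SL(d,\mathbb R)$ and for its lattices with Furstenberg discretisation measures. There the answer is a finite union of closed intervals, some of which may be points. When only $\mu$-boundaries are counted, Bj\"orklund, Hartman and Oppelmayer \cite{BHO} obtained Cantor sets.

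All these sets are closed, and there is a reason to expect this in general: entropy is continuous under weak limits of stationary actions \cite{BLT}. For the variant in which only boundaries are counted, closedness is recorded as a conjecture in \cite{BHO}. However, a limit of ergodic systems need not be ergodic. We show that this can remove a limit value from the spectrum, even for a simple random walk, see Theorem \ref{th:main} below.

\begin{definition}
Suppose $\mu$ is non-degenerate and has finite Shannon entropy. The \emph{Furstenberg entropy spectrum} $\Sp(G,\mu)$ is the set of numbers $h_\mu(X,\nu)$, where $(X,\nu)$ is an ergodic stationary system.
\end{definition}

\subsection{Constraints on entropy values}

Two closure properties do hold. The first is a consequence of compactness.

\begin{theorem}\label{th:T}
If $G$ is infinite and has property (T), then $\Sp(G,\mu)$ has a least positive element.
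\end{theorem}

The second holds for every group. It follows from subadditivity of entropy under the stationary joinings of Furstenberg and Glasner \cite{FG}.

\begin{theorem}\label{th:gap}
Suppose $b$ is the limit of an increasing sequence in $\Sp(G,\mu)$, and $\Sp(G,\mu)$ does not meet $(b,2b]$. Then $b\in\Sp(G,\mu)$.
\end{theorem}

For instance, $\{0\}\cup[1,2)\cup\{5\}$ is not an entropy spectrum.

\subsection{Realisation of non-closed spectra}

Our main result shows that Theorem \ref{th:T} does not extend to all groups with an entropy gap.

\begin{theorem}\label{th:main}
There are a group $G$, a finite symmetric generating set of $G$ with uniform measure $\mu$, and a number $b>0$, such that
\[
\Sp(G,\mu)\subseteq\{0\}\cup(b,\infty)\qquad\text{and}\qquad \inf\big(\Sp(G,\mu)\setminus\{0\}\big)=b .
\]
In particular $\Sp(G,\mu)$ is not closed.
\end{theorem}

If infinite support is allowed, the part of the spectrum just above the gap can be prescribed.

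\begin{theorem}\label{th:countable}
There is a constant $\kappa>1$ with the following property. For every non-empty countable set $A\subseteq[1,\kappa]$, there are a countable group $G$, a non-degenerate measure $\mu$ of finite Shannon entropy on $G$, and $c>0$, such that
\[
\Sp(G,\mu)\cap(0,c\kappa]=cA .
\]
\end{theorem}

Taking $A=\mathbb Q\cap[1,\kappa]$ gives a spectrum which is dense and countable in an interval, and so is not even a $G_\delta$ set.

Both theorems use groups with one lamp $SL(d,\Z)$ at each point of a countable locally compact space $\Sigma$. A step of the walk either moves the points of $\Sigma$, or multiplies all lamps in a fixed set $U$ by the \emph{same} random matrix. So infinitely many lamps move while the entropy stays finite. The groups resemble the diagonal products of \cite{BZ2}. Following a single lamp, in the spirit of Bowen's Poisson bundles, gives a system whose entropy is proportional to the fraction of time that this lamp spends in $U$. We let the periods spent inside and outside $U$ become long. Limits of these systems are then not ergodic, and the limiting fraction is lost.

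The main work is to exclude every other system. The dangerous ones see only the \emph{differences} between lamps. They could be nearly invariant under the steps of the walk without being invariant under any single lamp. We rule them out by combining Bekka's character rigidity theorem \cite{Bekka} with the conservativity of normal subgroups on stationary spaces. Theorem \ref{th:countable} also uses the constraints of \cite{BZ}, which show that the least positive entropy of $SL(5,\Z)$ is isolated.

\begin{remark}
Our systems of small entropy have non-trivial finite factors, so they are not boundaries. The conjecture on boundaries recorded in \cite{BHO} is therefore not settled here. Nor do we determine the spectra of $Sp(n,1)$ and $F_{4(-20)}$, which are asked for in \cite{BZ}.
\end{remark}

\subsection{Organization of the article}

Section \ref{sec:prelim} contains background and a lemma on normal subgroups.

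Part I deals with constraints. Theorems \ref{th:T} and \ref{th:gap} are proved in Section \ref{sec:closure}, the first in a form which applies to almost stationary measures. Section \ref{sec:structure} gives a structure theorem for stationary systems of the lamp groups, and derives a lower bound on entropy.

Part II deals with realisations. Theorem \ref{th:main} is proved in Section \ref{sec:main} and Theorem \ref{th:countable} in Section \ref{sec:countable}.

\section{Preliminaries}\label{sec:prelim}

Throughout, relations between measurable sets hold modulo null sets, and $\|\cdot\|$ applied to a measure is the total variation norm.

\subsection{Stationary systems and entropy}

For finite measures $\alpha\ll\beta$ of equal mass, put $\KL{\alpha}{\beta}=\int\log\frac{d\alpha}{d\beta}\,d\alpha\ge0$. This quantity is additive over a partition into sets to which $\alpha$ and $\beta$ give equal mass. By the log-sum inequality,
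\begin{equation}\label{eq:logsum}
\KL{\textstyle\sum_j\alpha_j}{\textstyle\sum_j\beta_j}\le\sum_j\KL{\alpha_j}{\beta_j}.
\end{equation}

Let $\mu$ be non-degenerate. Then stationary measures are quasi-invariant. We use the following standard facts, see \cite{BS,NZ}.

\begin{description}
\item[(S1)] If $\nu,\nu'$ are equivalent finite stationary measures, then $d\nu/d\nu'$ is invariant. Indeed, for $c>0$ the measure $(\nu-c\nu')^+$ is dominated by its convolution with $\mu$, which has the same mass. So it is stationary, hence quasi-invariant, and $\{d\nu/d\nu'>c\}$ is invariant.

\item[(S2)] A stationary measure is ergodic if and only if it is extremal. Entropy is the average of the entropies of the ergodic components. It does not increase under factors, and it vanishes exactly for invariant measures. Moreover $\sum_g\mu^{*n}(g)\KL{g\nu}{\nu}=n\,h_\mu(X,\nu)$.

\item[(S3)] For measurable $B$, the function $g\mapsto g\nu(B)$ is bounded and harmonic. So if the $\mu$-walk is recurrent, $\nu$ is invariant. More generally, let $N$ be a normal subgroup such that the projected walk on $G/N$ is recurrent, and let $\mu_N$ be the law of the walk at its first return to $N$. Then $\mu_N$ is non-degenerate on $N$, and $\mu_N*\nu=\nu$ by optional stopping.
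\end{description}

\subsection{The Radon--Nikodym factor}

Let $\nu$ be a quasi-invariant probability measure and put $u_x(g)=\frac{dg\nu}{d\nu}(x)$. The group acts on positive functions $u$ on $G$ with $u(1)=1$ by
\[
(k\cdot u)(g)=u(k^{-1}g)/u(k^{-1}).
\]
The map $x\mapsto u_x$ is equivariant, and the law $m$ of $u_x$ satisfies
\begin{equation}\label{eq:conformal}
\frac{dgm}{dm}(u)=u(g)\qquad\text{for all }g\in G .
\end{equation}
This is the Radon--Nikodym factor of $(X,\nu)$. It has the same divergences $\KL{g\nu}{\nu}$, hence the same entropy. A normal subgroup which preserves $\nu$ acts trivially on it, since $k^{-1}g\nu=g\nu$ for $k$ in that subgroup.

\subsection{The finite part of a subgroup}

Let $\nu$ be quasi-invariant and $H\le G$. We write $Z(H)$ for the largest $H$-invariant set on which $\nu$ is equivalent to a finite $H$-invariant measure. Clearly $Z(gHg^{-1})=gZ(H)$.

Let $\pi$ be the Koopman representation, $\pi(g)\xi(x)=u_x(g)^{1/2}\xi(g^{-1}x)$. The space $L^2(X\setminus Z(H))$ has no non-zero finite-dimensional $\pi(H)$-invariant subspace. Indeed, an orthonormal basis $(\xi_i)$ of such a subspace would give an invariant measure $\sum_i|\xi_i|^2\nu$.

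A set is \emph{$H$-wandering} if its translates under $H$ are pairwise disjoint. Part (ii) of the next lemma is a form of the conservativity of normal subgroups, compare Kaimanovich \cite{Kai}.

\begin{lemma}\label{lem:normal}
Let $(X,\nu)$ be stationary for a non-degenerate measure $\mu$ on $G$, and let $H$ be a normal subgroup.
\begin{enumerate}
\item[(i)] The restriction of $\nu$ to $Z(H)$ is $H$-invariant.
\item[(ii)] If $H$ is infinite, every $H$-wandering set is null.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The set $Z(H)$ is $G$-invariant, so we may assume it is all of $X$. Let $\mathcal I$ be the $\sigma$-field of $H$-invariant sets and $m\sim\nu$ an $H$-invariant probability measure. For a finite measure $\alpha\sim\nu$, put $\alpha^H=\mathbb E_m[d\alpha/dm\,|\,\mathcal I]\,m$. This is the unique $H$-invariant measure equivalent to $\nu$ which agrees with $\alpha$ on $\mathcal I$. The map $\alpha\mapsto\alpha^H$ is countably additive, and it commutes with $G$ because $H$ is normal. So $\nu^H$ is stationary. By (S1), $d\nu/d\nu^H$ is invariant. It is then $\mathcal I$-measurable, and hence equal to $1$.

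(ii) Let $M$ be the supremum of $\nu(Y)$ over $H$-wandering sets $Y$. By normality, every $G$-translate of such a set is $H$-wandering. Given $k\in H$, choose $n$ with $\mu^{*n}(k)>0$. From $\nu(Y)=\sum_g\mu^{*n}(g)\nu(g^{-1}Y)$ we get
\[
M-\nu(k^{-1}Y)\le\frac{M-\nu(Y)}{\mu^{*n}(k)} .
\]
Fix $r$ distinct elements of $H$ and let $\nu(Y)\to M$. The corresponding $r$ translates of $Y$ are disjoint, and their measures tend to $M$. So $rM\le1$ for every $r$, and $M=0$.
\end{proof}

\bigskip
\begin{center}\textsc{Part I: Constraints on entropy spectrum}\end{center}

\section{Two closure properties}\label{sec:closure}

\subsection{Almost stationary measures of Kazhdan groups}

The following statement contains Theorem \ref{th:T}.

\begin{proposition}\label{prop:almost}
Let $L$ be an infinite countable group with property (T), and $\mu_L$ a non-degenerate measure of finite entropy on $L$. Then $\Sp(L,\mu_L)$ has a least positive element $h_*$. Moreover, for every $\varepsilon>0$ there is $\eta(\varepsilon)>0$ such that the following holds. Let $\lambda$ be a finite quasi-invariant measure on an $L$-space in which $Z(L)$ is null. If
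\[
\mu_L*\lambda\le2\lambda\qquad\text{and}\qquad\|\mu_L*\lambda-\lambda\|\le\eta(\varepsilon)\|\lambda\|,
\]
then
\[
\sum_g\mu_L(g)\KL{g\lambda}{\lambda}\ge(1-\varepsilon)\,h_*\|\lambda\| .
\]
\end{proposition}

\begin{proof}
Let $h_*$ be the infimum of the positive elements of the spectrum. It is finite, because $L$ is non-amenable and so its Poisson boundary has finite positive entropy. By property (T) there is $\rho\in(0,1)$ such that
\begin{equation}\label{eq:gap}
\sum_g\mu_L(g)\,\mathrm{Re}\langle\pi(g)\xi,\xi\rangle\le\rho\|\xi\|^2
\end{equation}
in every unitary representation without non-zero invariant vectors. In an ergodic system of positive entropy, $Z(L)$ is null by Lemma \ref{lem:normal}(i). Since $\KL{g\nu}{\nu}\ge-2\log\langle\pi(g)1,1\rangle$, Jensen's inequality gives Nevo's bound $h_*\ge-2\log\rho>0$.

Now let $\lambda_j$ be probability measures on $L$-spaces in which $Z(L)$ is null, with $\mu_L*\lambda_j\le2\lambda_j$ and $\|\mu_L*\lambda_j-\lambda_j\|\to0$. Their Radon--Nikodym factors $m_j$ are carried by
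\[
\mathcal K=\Big\{u:L\to(0,\infty)\ :\ u(1)=1,\ \sum_s\mu_L(s)u(gs)\le2u(g)\text{ for all }g\Big\}.
\]
By non-degeneracy, each coordinate $u(g)$ is bounded above and away from $0$ on $\mathcal K$. So $\mathcal K$ is compact, and $L$ acts on it continuously. Pass to a subsequence along which $m_j$ converges weakly to some $m$. Then $m$ is stationary and satisfies \eqref{eq:conformal}. We have
\[
\KL{g\lambda_j}{\lambda_j}=\int\big(u(g)\log u(g)-u(g)+1\big)\,dm_j(u),
\]
and the integrand is continuous and non-negative. By Fatou's lemma,
\begin{equation}\label{eq:lsc}
h_{\mu_L}(\mathcal K,m)\le\liminf_j\sum_g\mu_L(g)\KL{g\lambda_j}{\lambda_j}.
\end{equation}

For real $\varphi\in C(\mathcal K)$, inequality \eqref{eq:gap} gives
\[
\sum_g\mu_L(g)\int u(g)^{1/2}\varphi(g^{-1}u)\varphi(u)\,dm_j(u)\le\rho\int\varphi^2\,dm_j .
\]
Each integral on the left is at most $\|\varphi\|_\infty^2$ in absolute value, so the inequality passes to $m$. By density it holds for all real $\varphi\in L^2(m)$. The ergodic components of zero entropy form an invariant set on which $m$ is invariant. Taking for $\varphi$ its indicator function shows that this set is null. Thus almost every ergodic component of $m$ has entropy at least $h_*$.

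If the $\lambda_j$ are ergodic stationary measures whose entropies are positive and tend to $h_*$, then \eqref{eq:lsc} shows that almost every component of $m$ has entropy exactly $h_*$. If the second assertion failed for some $\varepsilon$, we could choose the $\lambda_j$ so that the right side of \eqref{eq:lsc} is at most $(1-\varepsilon)h_*$. This is impossible.
\end{proof}

\subsection{Stationary joinings}

Let $(X,\nu)$ and $(X',\nu')$ be stationary systems, realised on compact metric spaces with continuous actions. Put $\rho_0=\nu\times\nu'$ and $\rho_n=\mu^{*n}*\rho_0$, for the diagonal action. Along almost every trajectory $(\omega_n)$ of the walk, $\omega_n\nu$ and $\omega_n\nu'$ converge weakly. So $\rho_n$ converges weakly to a stationary measure $\rho$ with marginals $\nu$ and $\nu'$. This is the stationary joining of \cite{FG}.

\begin{lemma}\label{lem:join}
$h_\mu(X\times X',\rho)\le h_\mu(X,\nu)+h_\mu(X',\nu')$.
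\end{lemma}

\begin{proof}
Let $g_1,g_2,\dots$ have law $\mu$ and $z_0$ have law $\rho_0$, all independent. Put $z_n=g_1\cdots g_nz_0$, and let $I_n$ be the mutual information between $(g_1,\dots,g_n)$ and $z_n$. An average of divergences is least when the reference measure is the barycenter. So by (S2),
\[
I_n=\sum_g\mu^{*n}(g)\KL{g\rho_0}{\rho_n}\le\sum_g\mu^{*n}(g)\KL{g\rho_0}{\rho_0}=n\big(h_\mu(X,\nu)+h_\mu(X',\nu')\big).
\]
Conditioning on $g_1$ in the chain rule gives
\[
I_n-I_{n-1}=\sum_g\mu(g)\KL{g\rho_{n-1}}{\rho_n}.
\]
The divergence is jointly lower semi-continuous for weak convergence. Hence $h_\mu(X\times X',\rho)\le\liminf_n(I_n-I_{n-1})\le\limsup_n I_n/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gap}]
Choose ergodic systems $X_j$ whose entropies increase to $b$, and put $Y_1=X_1$. Suppose $Y_j$ is ergodic with entropy at most $b$. By Lemma \ref{lem:join}, the stationary joining of $Y_j$ and $X_{j+1}$ has entropy at most $2b$. By extremality, almost all its ergodic components have both $Y_j$ and $X_{j+1}$ as factors. Let $Y_{j+1}$ be such a component with entropy at most $2b$. By hypothesis its entropy is then at most $b$.

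The entropies of the $Y_j$ increase to $b$. The inverse limit of the $Y_j$ is extremal, hence ergodic, and it has entropy $b$ by martingale convergence.
\end{proof}

\section{Stationary systems of groups of lamps}\label{sec:structure}

\subsection{Statement}\label{sub:setting}

From now on $L=SL(d,\Z)$, with $d\ge3$ odd. This group is perfect, has property (T), and has trivial centre. Fix a non-degenerate measure $\mu_L$ of finite entropy on $L$, and let $h_*$ and $\eta$ be given by Proposition \ref{prop:almost}. Fix
\begin{equation}\label{eq:delta}
0<\delta\le\min\big\{\tfrac1{10},\ \tfrac12\eta(\tfrac1{10})\big\}.
\end{equation}

Let a countable group $\Lambda$ act by homeomorphisms on a countable locally compact Hausdorff space $\Sigma$. Let $N=C_c(\Sigma,L)$ be the group of locally constant functions $\Sigma\to L$ which equal $1$ outside a compact set, and put
\[
G=N\rtimes\Lambda .
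\]
For a compact open set $W$ and $g\in L$, let $g_W\in N$ be equal to $g$ on $W$ and to $1$ elsewhere. Thus $\gamma g_W\gamma^{-1}=g_{\gamma W}$ for $\gamma\in\Lambda$. We write $L_W$ and $\mu_W$ for the images of $L$ and $\mu_L$ under $g\mapsto g_W$. For an isolated point $\sigma$, we write $g_\sigma$ and $L_\sigma$.

\begin{assumption}\label{ass}
We are given a compact open set $U\subseteq\Sigma$ and a measure $\mu$ on $G$ such that:
\begin{enumerate}
\item[(a)] the translates of $U$ cover $\Sigma$ and separate its points;
\item[(b)] $\mu=(1-\delta)\mu_U+\delta\mu'$, where $\mu'$ is a convex combination of measures $\mu_W$ and, with positive weight, of a non-degenerate measure on $\Lambda$;
\item[(c)] the projection of the $\mu$-walk to $\Lambda$ is recurrent.
\end{enumerate}
\end{assumption}

Such a measure is non-degenerate. To see this, note that the semigroup generated by its support is the group $\langle L_U,\Lambda\rangle$. Consider the compact open sets $W$ for which this group contains $L_W$. Since $L$ is perfect and $[g_W,k_{W'}]=[g,k]_{W\cap W'}$, they are closed under intersections. They are then closed under differences and unions. They include the translates of $U$, so by (a) and compactness they include all compact open sets.

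\begin{theorem}\label{th:structure}
Under Assumption \ref{ass}, let $(X,\nu)$ be an ergodic stationary system of positive entropy, and replace it by its Radon--Nikodym factor. Then the action factors through $C_c(\Sigma_X,L)\rtimes\Lambda$ for a non-empty closed invariant set $\Sigma_X\subseteq\Sigma$, whose isolated points are dense in it. There is a measurable map $x\mapsto S(x)$ to the sets of isolated points of $\Sigma_X$, with the following properties.
\begin{enumerate}
\item[(1)] The map $S$ is $N$-invariant and $\Lambda$-equivariant. Its law is $\Lambda$-invariant and ergodic. Each isolated point of $\Sigma_X$ belongs to $S$ with positive probability.
\item[(2)] For each isolated point $\sigma$, the group $L_\sigma$ preserves $\nu$ on $\{x:\sigma\notin S(x)\}$.
\item[(3)] For each compact open $W\subseteq\Sigma_X$, the set $Z(L_W)$ is disjoint from $\{x:S(x)\cap W\neq\emptyset\}$.
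\end{enumerate}
\end{theorem}

\subsection{The random set $S$}

\begin{proof}[Proof of (1) and (2)]
Let $\Omega$ be the union of the compact open sets $W$ such that all functions supported in $W$ act trivially on $X$. It is open and invariant, and by compactness every element of $N$ supported in $\Omega$ acts trivially. Put $\Sigma_X=\Sigma\setminus\Omega$. The action then factors through $\bar N\rtimes\Lambda$, where $\bar N=C_c(\Sigma_X,L)$.

If $\Sigma_X$ were empty, the action would factor through $\Lambda$, and $\nu$ would be invariant by (S3). So $\Sigma_X$ is non-empty. It is countable and locally compact, so its isolated points are dense by Baire's theorem.

By (S3), $\nu$ is stationary for a non-degenerate measure on $\bar N$. For each isolated point $\sigma$ of $\Sigma_X$, the group $L_\sigma$ is normal in $\bar N$. So Lemma \ref{lem:normal} applies to it. Define
\[
S(x)=\{\sigma\text{ isolated in }\Sigma_X\ :\ x\notin Z(L_\sigma)\}.
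\]
Property (2) is Lemma \ref{lem:normal}(i). The sets $Z(L_\sigma)$ are $N$-invariant, and $Z(L_{\gamma\sigma})=\gamma Z(L_\sigma)$. This gives the invariance and equivariance of $S$. The law of $S$ is thus an ergodic stationary measure for a recurrent walk on $\Lambda$, so it is invariant.

Suppose an isolated point $\sigma$ is almost never in $S$. Then the same holds for its translates. By (2), the normal subgroup generated by the groups $L_{\gamma\sigma}$ preserves $\nu$. It therefore acts trivially on the Radon--Nikodym factor $X$. Choose a compact open $W\subseteq\Sigma$ with $W\cap\Sigma_X=\{\sigma\}$. The functions supported in $W$ act through $L_\sigma$, hence trivially. So $\sigma\in\Omega$, a contradiction.
\end{proof}

\subsection{Diagonal subgroups and character rigidity}

The group $L_W$ is usually not normal, so Lemma \ref{lem:normal} does not apply to it. We use the following theorem instead. A \emph{trace} on $L$ is a conjugation invariant positive definite function equal to $1$ at the identity.

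\begin{theorem}[Bekka \cite{Bekka}]\label{th:bekka}
Let $d\ge3$ be odd. An extremal trace on $SL(d,\Z)$ is either the indicator function of the identity, or the normalised character of an irreducible representation of a finite quotient.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:structure}(3)]
Let $\sigma\in W$ be isolated. We must show that
\[
Y=Z(L_W)\setminus Z(L_\sigma)
\]
is null. Suppose it is not. The set $Y$ is $L_W$-invariant, because $Z(L_\sigma)$ is $N$-invariant. So it carries an $L_W$-invariant probability measure $\lambda$ equivalent to $\nu|_Y$. The unit vector $\xi=(d\lambda/d\nu)^{1/2}$ is fixed by $\pi(L_W)$. Put
\[
\phi(g)=\langle\pi(g_\sigma)\xi,\xi\rangle,\qquad g\in L .
\]
Since $k_Wg_\sigma k_W^{-1}=(kgk^{-1})_\sigma$, the function $\phi$ is a trace on $L$.

By Choquet's theorem and Theorem \ref{th:bekka}, $\phi$ is a countable convex combination of the indicator of the identity and of characters of finite quotients. If one of the latter had positive weight, the cyclic $\pi(L_\sigma)$-subspace generated by $\xi$ would contain a non-zero finite-dimensional invariant subspace. This is impossible, since the cyclic subspace lies in $L^2(X\setminus Z(L_\sigma))$.

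Hence $\phi(g)=0$ for all $g\ne1$. The function $\xi$ is non-negative, and positive on $Y$. So $g_\sigma Y\cap Y$ is null for $g\neq1$, that is, $Y$ is $L_\sigma$-wandering. This contradicts Lemma \ref{lem:normal}(ii).
\end{proof}

\subsection{Consequences for entropy}

For an $N$-invariant set $B\subseteq X$, write
\[
\mathcal D(B)=\sum_{g\in L}\mu_L(g)\KL{g_U\nu|_B}{\nu|_B}.
\]
This quantity is non-negative and additive over disjoint $N$-invariant sets. By Assumption \ref{ass}(b),
\begin{equation}\label{eq:hD}
h_\mu(X,\nu)\ge(1-\delta)\,\mathcal D(X).
\end{equation}

\begin{corollary}\label{cor:crude}
In the setting of Theorem \ref{th:structure}, every $N$-invariant set $B\subseteq\{S\cap U\ne\emptyset\}$ satisfies $\mathcal D(B)\ge\frac9{10}h_*\nu(B)$. In particular,
\[
h_\mu(X,\nu)\ge\tfrac9{10}(1-\delta)\,h_*\;\nu(S\cap U\neq\emptyset).
\]
\end{corollary}

\begin{proof}
Let $L$ act on $B$ through $L_U$, and put $\lambda=\nu|_B$. By Theorem \ref{th:structure}(3), the finite part of this action is null. Stationarity gives $\lambda\ge(1-\delta)\mu_L*\lambda$, and the difference has mass $\delta\|\lambda\|$. So $\mu_L*\lambda\le2\lambda$ and $\|\mu_L*\lambda-\lambda\|\le2\delta\|\lambda\|$. By \eqref{eq:delta}, Proposition \ref{prop:almost} applies with $\varepsilon=\frac1{10}$.
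\end{proof}

\bigskip
\begin{center}\textsc{Part II: Entropy realisations}\end{center}

\section{A simple random walk with non-closed spectrum}\label{sec:main}

\subsection{Systems which follow one lamp}\label{sub:onelamp}

Under Assumption \ref{ass}, let $O\subseteq\Sigma$ be a finite $\Lambda$-orbit and $(Y,\lambda)$ an ergodic $(L,\mu_L)$-stationary system. Let $G$ act on $O\times Y$ by
\[
f\cdot(\sigma,y)=(\sigma,f(\sigma)y),\qquad\gamma\cdot(\sigma,y)=(\gamma\sigma,y),\qquad f\in N,\ \gamma\in\Lambda .
\]
Let $\nu$ be the product of the uniform measure on $O$ with $\lambda$. It is ergodic, $\Lambda$-invariant, and stationary for every $\mu_W$. So it is $\mu$-stationary, and
\begin{equation}\label{eq:onelamp}
\sum_{g\in L}\mu_L(g)\KL{g_W\nu}{\nu}=\frac{|O\cap W|}{|O|}\,h_{\mu_L}(Y,\lambda).
\end{equation}

\subsection{The group}

Take $L=SL(3,\Z)$, and let $\mu_L$ be uniform on a finite symmetric generating set $T$. Put $\tau=1/20$ and $\varepsilon_k=2^{-k-2}$ for $k\ge1$. Choose increasing primes $n_k$ and integers $a_k$ such that
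\begin{equation}\label{eq:params}
\frac{\tau}{1-\varepsilon_k}<\frac{a_k}{n_k}<\frac{\tau}{1-2\varepsilon_k}
\qquad\text{and}\qquad\frac4{a_k}\le\eta(\varepsilon_k).
\end{equation}
This is possible as soon as $n_k$ is large enough. Note that $\tau<a_k/n_k<1/10$.

Let $t$ be the shift on $\{0,1\}^{\Z}$. Let $O_k$ be the orbit of the sequence of period $n_k$ made of $a_k$ ones followed by $n_k-a_k$ zeros. Both block lengths tend to infinity. So the closure of $\bigcup_kO_k$ is obtained by adding the two constant sequences and the orbits of the two step sequences $\cdots0011\cdots$ and $\cdots1100\cdots$. Let $\Sigma$ be this closure with the zero sequence removed. Put
\[
\Lambda=\langle t\rangle,\qquad U=\{\sigma\in\Sigma:\sigma_0=1\},\qquad
\mu=(1-\delta)\mu_U+\tfrac\delta2(\delta_t+\delta_{t^{-1}}),
\]
where $\delta_g$ is the point mass at $g$. Assumption \ref{ass} holds, and $\mu$ is symmetric and finitely supported.

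\begin{proposition}\label{prop:main}
Let $b=(1-\delta)\tau h_*$. Every positive element of $\Sp(G,\mu)$ is strictly larger than $b$, and their infimum is $b$.
\end{proposition}

\begin{proof}
Apply Subsection \ref{sub:onelamp} to $O_k$ and to a system $Y$ of entropy $h_*$. By \eqref{eq:onelamp}, the spectrum contains the numbers $(1-\delta)h_*a_k/n_k$, which tend to $b$.

Now let $(X,\nu)$ be ergodic with positive entropy, and let $\Sigma_X$ and $S$ be given by Theorem \ref{th:structure}. By ergodicity, $S$ almost surely meets every orbit of isolated points of $\Sigma_X$. By Corollary \ref{cor:crude}, we have $h_\mu(X,\nu)>b$ as soon as
\begin{equation}\label{eq:large}
\nu(S\cap U\ne\emptyset)\ge\tfrac32\tau .
\end{equation}
We distinguish three cases.

\medskip\noindent\emph{Case 1: some isolated point $\sigma$ of $\Sigma_X$ lies in no $O_k$.}
If $\sigma$ is the constant sequence of ones, then $\sigma\in S\cap U$ almost surely. Otherwise $\sigma$ is a step sequence. The set $\{j\in\Z:t^j\sigma\in S\}$ is almost surely non-empty and has a shift-invariant law. So it is unbounded in both directions. Since $t^j\sigma\in U$ for all $j$ in a half-line, $S$ again meets $U$ almost surely. Thus \eqref{eq:large} holds.

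\medskip\noindent\emph{Case 2: the isolated points include two distinct orbits $O_k$ and $O_l$.}
As $n_k$ and $n_l$ are coprime, the joint law of the non-empty sets $S\cap O_k$ and $S\cap O_l$ is invariant under rotating the two orbits independently. A uniform rotation of a non-empty subset of either orbit meets $U$ with probability at least $\tau$. So $\nu(S\cap U\neq\emptyset)\ge1-(1-\tau)^2$, and \eqref{eq:large} holds.

\medskip\noindent\emph{Case 3: the isolated points form a single orbit $O_k$.}
By density $\Sigma_X=O_k$. Write $n=n_k$ and $a=a_k$. Identify $O_k$ with $\Z/n\Z$ so that $t$ adds $1$ and $U\cap O_k=\{0,\dots,a-1\}$. The law of $S$ is uniform on the translates of a non-empty set $S_0$. Let $r$ be the diameter of $S_0$ for the cyclic distance.

If $r\ge a/2$, two points of $S_0$ at distance $r$ show that $\nu(S\cap U\ne\emptyset)\ge 3a/(2n)$, and \eqref{eq:large} holds. So assume $r<a/2$. Since $3r<n$, we may translate $S_0$ so that
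\[
\{0,r\}\subseteq S_0\subseteq\{0,\dots,r\}.
\]
For $j\in\Z$ put $X_j=\{S=S_0+j\}$. These sets are $N$-invariant, have measure $1/n$, and satisfy $tX_j=X_{j+1}$. The set $S_0+j$ is contained in $U$ for $j$ in
\[
J=\{0,\dots,a-1-r\}.
\]
It meets $U$ for $2r$ further values of $j$ modulo $n$. For each of those, Corollary \ref{cor:crude} gives
\begin{equation}\label{eq:transition}
\mathcal D(X_j)\ge\frac{9}{10}\,\frac{h_*}{n}.
\end{equation}

For $j\in J$ we need a sharper bound, which we get by averaging over $j$. Let $L$ act on $X_0$ through $L_{S_0}$. By Theorem \ref{th:structure}(3), the finite part of this action is null. Consider the measures $\lambda_j=t^{-j}(\nu|_{X_j})$ on $X_0$. By Theorem \ref{th:structure}(2), the lamps outside $S_0+j$ preserve $\nu|_{X_j}$. Hence
\begin{equation}\label{eq:transport}
t^{-j}\big(g_U\,\nu|_{X_j}\big)=g_{S_0}\lambda_j\qquad\text{for }j\in J,\ g\in L .
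\end{equation}
Restrict the equation $\mu*\nu=\nu$ to $X_j$ and apply $t^{-j}$. For $j\in J$ this gives
\[
\lambda_j=(1-\delta)\,\mu_L*\lambda_j+\tfrac\delta2(\lambda_{j-1}+\lambda_{j+1}).
\]
Put $\lambda=\sum_{j\in J}\lambda_j$. Then $\mu_L*\lambda\le2\lambda$, and
\[
(1-\delta)(\lambda-\mu_L*\lambda)=\tfrac\delta2\sum_{j\in J}(\lambda_{j-1}-2\lambda_j+\lambda_{j+1}).
\]
The last sum telescopes to four terms, each of norm $1/n$. Since $\|\lambda\|=(a-r)/n\ge a/(2n)$, we obtain from \eqref{eq:params} that
\[
\|\lambda-\mu_L*\lambda\|\le\frac2n\le\frac4a\|\lambda\|\le\eta(\varepsilon_k)\|\lambda\| .
\]
By \eqref{eq:transport}, \eqref{eq:logsum} and Proposition \ref{prop:almost},
\[
\sum_{j\in J}\mathcal D(X_j)\ge\sum_g\mu_L(g)\KL{g_{S_0}\lambda}{\lambda}\ge(1-\varepsilon_k)\,h_*\,\frac{a-r}n .
\]
Adding the $2r$ terms \eqref{eq:transition} and using \eqref{eq:hD}, we find
\[
h_\mu(X,\nu)\ge(1-\delta)\frac{h_*}n\Big((1-\varepsilon_k)(a-r)+\frac95r\Big)\ge(1-\delta)\,h_*\,(1-\varepsilon_k)\frac an .
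\]
By \eqref{eq:params}, the right side is strictly larger than $b$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
It remains to make the step distribution uniform. Choose a finite group $F$ so large that $\delta=2/(|T||F|+2)$ satisfies \eqref{eq:delta}. The set
\[
\{(g_U,f):g\in T,\ f\in F\}\cup\{(t,1),(t^{-1},1)\}
\]
is a finite symmetric generating set of $G\times F$. The uniform measure on it projects to $\mu$.

The finite normal subgroup $F$ has $Z(F)=X$ in every stationary system $X$ of $G\times F$. By Lemma \ref{lem:normal}(i) it preserves the measure, so it acts trivially on the Radon--Nikodym factor. Therefore the simple random walk on $G\times F$ has spectrum $\Sp(G,\mu)$, and Proposition \ref{prop:main} concludes the proof.
\end{proof}

\section{Prescribing the bottom of the spectrum}\label{sec:countable}

\subsection{A lamp with an isolated least entropy}

Take $L=SL(5,\Z)$, and let $\mu_L$ be a Lyons--Sullivan discretisation of Brownian motion on the symmetric space \cite{LS,BL}. It is non-degenerate, with finite entropy and finite logarithmic moment in the matrix norm. Its Poisson boundary is the full flag variety, with a measure in the Lebesgue class.

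For $I\subseteq\{1,2,3,4\}$, let $h_I$ be the entropy of the variety of flags whose subspaces have their dimensions in $I$. We use two statements from \cite[Sections 4.3 and 10.4]{BZ}.
\begin{itemize}
\item $\Sp(L,\mu_L)$ is contained in a union of intervals indexed by the sets $I$. The interval for $I$ starts at $h_I$. It is reduced to this point if the corresponding Levi subgroup has no $2\times2$ block.
\item If $\chi_1\ge\dots\ge\chi_5$ are the Lyapunov exponents of $\mu_L$, then $h_I$ is the sum of $\chi_i-\chi_j$ over the pairs $i<j$ such that $i\le k<j$ for some $k\in I$.
\end{itemize}

\begin{lemma}\label{lem:isolated}
There is $\kappa\in(1,\frac32]$ such that $\Sp(L,\mu_L)\cap(0,\kappa h_*]=\{h_*\}$.
\end{lemma}

\begin{proof}
The exponents are distinct, because $L$ is Zariski dense \cite{GM}. So $h_I$ is strictly increasing in $I$, and $h_{\{k\}}=5(\chi_1+\dots+\chi_k)$ is a strictly concave function of $k$. Put $h'=\min(h_{\{1\}},h_{\{4\}})$. It follows that $h_I>h'$ for every non-empty $I$ other than $\{1\}$ and $\{4\}$. The intervals for $\emptyset$, $\{1\}$ and $\{4\}$ are single points. Thus $h_*=h'$, and this value is isolated.
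\end{proof}

\subsection{The group}

Let $A\subseteq[1,\kappa]$ be non-empty and countable. List it as $\alpha_1,\alpha_2,\dots$, with repetitions allowed. Fix $\delta$ as in \eqref{eq:delta}, and put $\tau=1/20$ and $c=(1-\delta)\tau h_*$.

Choose rational numbers $\tau_k\le\tau\alpha_k$ so close to $\tau\alpha_k$ that the numbers $q_k\geq 0$ defined by
\begin{equation}\label{eq:qk}
(1-\delta+q_k)\,\tau_k=(1-\delta)\,\tau\,\alpha_k
\end{equation}
satisfy $q_k\le2^{-k-2}\delta$. Then $1/21\le\tau_k<1$. Choose disjoint finite sets $O_k$, and subsets $U_k\subseteq O_k$ with $|U_k|/|O_k|=\tau_k$.

Let $U=\{\infty\}\cup\bigcup_kU_k$ be the one-point compactification of the discrete set $\bigcup_kU_k$. Let $\Sigma$ be obtained from $U$ by adding the points of the sets $O_k\setminus U_k$ as isolated points. Put
\[
\Lambda_k=\prod_{j\le k}\mathrm{Sym}(O_j),\qquad\Lambda=\bigcup_k\Lambda_k .
\]
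The group $\Lambda$ acts on $\Sigma$ and fixes $\infty$. Let $m_k$ be the uniform measure on $\Lambda_k$, and define
\[
\mu=(1-\delta)\mu_U+\sum_kq_k\,\mu_{U_k}+\sum_kp_k\,m_k .
\]
Here $p_k=2^{-k-2}\delta/|\Lambda_k|$ for $k\ge2$, and $p_1\ge\delta/2$ is chosen so that the total mass is $1$. The weights decay exponentially and $\sum_kp_k\log|\Lambda_k|<\infty$. So $\mu$ has finite entropy.

Conditions (a) and (b) of Assumption \ref{ass} are clear. For (c), put $s_k=\sum_{j>k}p_j$. Given that no step of law $m_j$ with $j>k$ has occurred by time $n$, the projected walk is distributed as a mixture of uniform measures on subgroups of $\Lambda_k$. So it is at the identity at time $n$ with probability at least $(1-s_k)^n/|\Lambda_k|$. The expected number of visits to the identity is then at least $1/(s_k|\Lambda_k|)$ for every $k$, and this bound tends to infinity.

\subsection{Entropy values}

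We first compute the entropy of all systems which involve only one lamp at a time.

\begin{lemma}\label{lem:single}
In the setting of Theorem \ref{th:structure}, suppose that $\Sigma_X=O_k$ and $|S|=1$ almost surely. Then $h_\mu(X,\nu)=c\,\alpha_k\,h/h_*$ for some positive $h\in\Sp(L,\mu_L)$.
\end{lemma}

\begin{proof}
For $\sigma\in O_k$, let $\nu_\sigma$ be the restriction of $\nu$ to the $N$-invariant set $X_\sigma=\{S=\{\sigma\}\}$. It is stationary for the return measure $\mu_N$ of (S3). By Theorem \ref{th:structure}(2), it is invariant under the lamps other than $\sigma$. So, for the action of $L_\sigma$, it is stationary for the law of $f(\sigma)$, where $f$ has law $\mu_N$.

Condition on the types of the steps and on the increments in $\Lambda$. Then $f(\sigma)$ is a product of a known number of independent elements of law $\mu_L$. So its law is $\sum_{n\ge0}\beta_n\mu_L^{*n}$ for a probability measure $\beta$ on the non-negative integers, with $\beta_0>0$ and $\beta_1>0$. Therefore $\nu_\sigma=\sum_n\beta^{*l}_n\,\mu_L^{*n}*\nu_\sigma$ for every $l$, and
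\[
\|\mu_L*\nu_\sigma-\nu_\sigma\|\le\sum_{n\in\Z}\big|\beta^{*l}_n-\beta^{*l}_{n-1}\big| .
\]
The right side tends to $0$ as $l\to\infty$, because $\beta$ is aperiodic. So each $\nu_\sigma$ is $\mu_L$-stationary, and $\mu_W*\nu=\nu$ for every $W$.

It follows that $\nu$ is stationary for the normalisation of $\sum_jp_jm_j$. This is a recurrent walk on $\Lambda$, so $\nu$ is $\Lambda$-invariant. For $x\in X_\sigma$, let $h(x)$ be the $\mu_L$-entropy of the $L_\sigma$-ergodic component of $x$. The other lamps and the elements of $\Lambda$ act by measure-preserving maps which intertwine these $L$-actions. So $h(x)$ is $G$-invariant, and almost everywhere equal to a constant $h\in\Sp(L,\mu_L)$.

Only the steps of law $\mu_U$ and $\mu_{U_k}$ contribute to entropy, and only on the sets $X_\sigma$ with $\sigma\in U_k$. Hence $h_\mu(X,\nu)=(1-\delta+q_k)\tau_k\,h$, and in particular $h>0$. We conclude by \eqref{eq:qk}.
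\end{proof}

\begin{proof}[Proof of Theorem \ref{th:countable}]
Apply Subsection \ref{sub:onelamp} to $O_k$ and to a system of entropy $h_*$. By \eqref{eq:onelamp} and \eqref{eq:qk}, the resulting system has entropy $c\alpha_k$. So $cA\subseteq\Sp(G,\mu)$.

Conversely, let $(X,\nu)$ be ergodic with $0<h_\mu(X,\nu)\le c\kappa$, and let $\Sigma_X$ and $S$ be given by Theorem \ref{th:structure}. Since $\kappa\le3/2$, Corollary \ref{cor:crude} gives
\begin{equation}\label{eq:small}
\nu(S\cap U\neq\emptyset)\le\frac{10}9\cdot\frac32\,\tau=\frac1{12}.
\end{equation}
In particular $\infty$ is not isolated in $\Sigma_X$, since it would otherwise lie in $S\cap U$ almost surely.

Suppose that $|S|\ge2$ with positive probability. By ergodicity there is $k$ such that $S$ almost surely contains two points of $O_1\cup\dots\cup O_k$. Given two such points, a uniform element of $\Lambda_k$ sends neither of them into $U$ with probability at most $(20/21)^2$. This holds whether they lie in one orbit or in two. The law of $S$ is invariant, so
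\[
\nu(S\cap U\neq\emptyset)\ge1-\Big(\frac{20}{21}\Big)^2=\frac{41}{441}>\frac1{12},
\]
which contradicts \eqref{eq:small}.

Since $S$ almost surely meets every orbit of isolated points, we conclude that $|S|=1$ and that the isolated points form a single orbit $O_k$. By density $\Sigma_X=O_k$. Lemma \ref{lem:single} now gives $h_\mu(X,\nu)=c\alpha_kh/h_*$ for a positive $h\in\Sp(L,\mu_L)$. As $\alpha_k\ge1$, we have $h\le\kappa h_*$, and so $h=h_*$ by Lemma \ref{lem:isolated}. Therefore $h_\mu(X,\nu)=c\alpha_k\in cA$.
\end{proof}

\end{document}
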